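\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{summary}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[On the boundary local time in a cone]{On the boundary local time of reflected Brownian motion in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the joint law of the two boundary local times of reflected Brownian motion started at the vertex of a wedge of arbitrary angle. In particular L\'evy's identity extends to wedges: the total local time at time $t$ is at most $r$ with the probability that a Brownian motion, started on the bisector at distance $r$ from the vertex, stays in the wedge up to time $t$. We also obtain the exact asymptotics of the survival probability under a Robin boundary condition, for Lipschitz cones in any dimension, with a prefactor that is explicit for wedges. This proves a conjecture of Ye and Grebenkov on the exponent and a conjecture of Grebenkov on the constant.
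\end{abstract}

\maketitle

\section{Introduction}

Let $X_t$ be a Brownian motion with normal reflection in a cone $C\subset\RR^d$, and let $L_t$ be its boundary local time. Given a positive function $q$ on $\partial C$, called the reactivity, put
\begin{equation*}
A_t=\int_0^t q(X_s)\,\dd L_s .
\end{equation*}
We are interested in the law of $L_t$, in the survival probability
\begin{equation}
\label{eq:S}
S(t,x)=\EE_x[e^{-A_t}],
\end{equation}
and in its asymptotics
\begin{equation}
\label{eq:asymptotics}
\kappa h(x)t^{-p/2}(1+o(1)),\quad t\to\infty .
\end{equation}
The function \eqref{eq:S} is the solution of $\partial_tS=\frac12\Delta S$ with initial value $1$ and with the Robin condition $\partial_nS=qS$, where $n$ is the inner normal.

The absorbing boundary ($q=\infty$) is classical. There \eqref{eq:S} is replaced by $\PP_x[\tau>t]$, where $\tau=\inf\{t\geq0:X_t\in\partial C\}$. In \cite{Sp58}, Spitzer treated the planar wedge of angle $\alpha$, for which $p$ equals
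\begin{equation*}
\nu=\pi/\alpha .
\end{equation*}
DeBlassie \cite{DB87}, and then Ba\~nuelos and Smits \cite{BS97}, expanded $\PP_x[\tau>t]$ in a series for general cones and deduced \eqref{eq:asymptotics}. In \cite{VY12}, Vakeroudis and Yor described the exit time from a wedge by means of Bougerol's identity.

For finite $q$ the variables do not separate in polar coordinates, even in dimension $2$. Related stationary problems in a wedge have been solved by complex analysis: by Peters \cite{Pe52} for water waves on a sloping beach, where the boundary condition has the opposite sign, and by Malyuzhinets \cite{Ma58} for diffraction. In \cite{BG25}, Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer proved well-posedness and regularity for the Robin heat equation in a wedge.

In \cite{YG25}, Ye and Grebenkov considered the local time in a wedge when the process starts at the vertex. They computed its mean and variance, and conjectured that $S(t,0)$ is of order $t^{-\nu/2}$ for constant $q$. In \cite{Gr26}, Grebenkov derived \eqref{eq:asymptotics} for wedges by a formal matching argument. His prefactor involves the harmonic function $v$ which satisfies the Robin condition with $q=1$, equals $1$ at the vertex, and behaves like $b_\nu r^\nu\sin\nu\theta$ at infinity. For integer $\nu$ he found that $v$ is a polynomial, and he left three problems open:
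\begin{enumerate}[label={\rm(\roman*)}]
\item\label{pb1}to prove \eqref{eq:asymptotics};
\item\label{pb2}to prove the conjecture $b_\nu=1/\Gamma(1+\nu)$, which he tested numerically;
\item\label{pb3}to determine $v$ for an arbitrary angle.
\end{enumerate}

We solve these three problems, the first one for Lipschitz cones in any dimension, and the other two with different reactivities allowed on the two sides. We then go beyond asymptotics. For the process started at the vertex of any wedge, we find the exact law of the local time, and the joint law of its two parts, at every fixed time. Recall that by L\'evy's theorem \cite[Chapter VI]{RY99} the local time on the half-line satisfies $\PP_0[L_t\leq r]=\PP_r[\tau>t]$. It turns out that the same identity holds in every wedge, with the starting point on the bisector. To our knowledge, the law of $L_t$ was known only for the half-plane and the quarter plane.

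\section{Assumptions and statements of results}

\subsection{Assumptions on the cone and on the reactivity}

Throughout, $d\geq2$ and the following hypotheses are in force:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1}In suitable orthonormal coordinates, $C=\{x:x_d>\varphi(x_1,\ldots,x_{d-1})\}$, where $\varphi$ is Lipschitz and positively homogeneous of degree one.
\item\label{H2}The function $q$ is Borel and $0<\inf q\leq\sup q<\infty$.
\end{enumerate}
Every open convex cone other than $\RR^d$ satisfies \ref{H1}. Let $\lambda_1<\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of $\Theta=C\cap\mathbb S^{d-1}$, with orthonormal eigenfunctions $m_j$ and $m_1>0$. We set
\begin{equation*}
p_j=\sqrt{\lambda_j+(d/2-1)^2}-(d/2-1),\qquad
\kappa_j=\frac{\Gamma((p_j+d)/2)}{2^{p_j/2}\,\Gamma(p_j+d/2)}\int_\Theta m_j ,
\end{equation*}
and we write $p=p_1$, $\kappa=\kappa_1$ and $u(x)=|x|^pm_1(x/|x|)$. The function $u$ is harmonic in $C$ and vanishes on $\partial C$.

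\begin{example}
By a \emph{wedge} we mean $C=\{re^{i\theta}:r>0,\ 0<\theta<\alpha\}$ with $\alpha\in(0,2\pi)$. It satisfies \ref{H1}, one has $p=\nu$, and
\begin{equation}
\label{eq:kappa_wedge}
\kappa u(re^{i\theta})=\frac4\pi\,\frac{\Gamma(1+\nu/2)}{2^{\nu/2}\,\Gamma(1+\nu)}\,r^\nu\sin\nu\theta .
\end{equation}
We call $\partial_1C$ the side $\theta=0$ and $\partial_2C$ the side $\theta=\alpha$. The local time splits accordingly as $L=L^1+L^2$. It is normalized as in \eqref{eq:skorokhod} below.
\end{example}

\subsection{Main results}

Our results are collected in the next statement, in which $I_\mu$ is the modified Bessel function.

\begin{summary}
Assume \ref{H1} and \ref{H2}.
\begin{enumerate}[label={\rm\Alph*.},ref={\rm\Alph*}]
\item\label{A}The asymptotics \eqref{eq:asymptotics} holds for all $x\in\overline C$, with a positive function $h$ such that $h(x)=u(x)+o(|x|^p)$ at infinity.
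\item\label{B}In a wedge with constant reactivities $q_1$ and $q_2$ on the two sides,
\begin{equation*}
\kappa h(x)=\frac4\pi\,\frac{\Gamma(1+\nu/2)}{(2q_1q_2)^{\nu/2}}\,v(x),
\end{equation*}
where $v$ is given by the contour integral \eqref{eq:v} and $v(0)=1$.
\item\label{C}In a wedge, for all $r,t>0$,
\begin{equation*}
\PP_0[L_t\leq r]=\PP_{re^{i\alpha/2}}[\tau>t].
\end{equation*}
\item\label{D}In a wedge, the pair $(L^1_t,L^2_t)$ has under $\PP_0$ the density
\begin{equation}
\label{eq:density}
f_t(a,b)=\frac{\nu^2}{\pi ab}\,e^{-\frac{a^2+b^2}{2t}}\sum_{n=0}^\infty(-1)^n(2n+1)\,I_{(n+1/2)\nu}\Big(\frac{ab}{t}\Big),\quad a,b>0 .
\end{equation}
\end{enumerate}
\end{summary}

Parts \ref{A}--\ref{D} are Theorems \ref{thm:A}--\ref{thm:D} below. Part \ref{A} answers problem \ref{pb1}, once $h$ has been identified in part \ref{B}, which also answers \ref{pb2} and \ref{pb3}. The proofs of parts \ref{C} and \ref{D} do not depend on the first two parts, and they use in an essential way that the starting point is the vertex.

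\section{The examples of the quarter plane and the half-plane}

In the quarter plane ($\nu=2$) the two coordinates are independent. Hence $v(x)=(1+q_2x_1)(1+q_1x_2)$, and $(L^1_t,L^2_t)$ has the law of $(|N_1|,|N_2|)$, where $N_1$ and $N_2$ are independent centered Gaussian variables of variance $t$. This agrees with \eqref{eq:density}, since $\sum_n(-1)^n(2n+1)I_{2n+1}(z)=z/2$. Part \ref{C} becomes
\begin{equation*}
\PP\big[|N_1|+|N_2|\leq r\big]=\PP\big[\max(|N_1|,|N_2|)\leq r/\sqrt2\big],
\end{equation*}
which is true because one square is a rotation of the other.

In the half-plane ($\nu=1$), part \ref{C} is L\'evy's identity. Since $\sum_n(-1)^n(2n+1)I_{n+1/2}(z)=\sqrt{2z/\pi}\,e^{-z}$, formula \eqref{eq:density} reads
\begin{equation*}
f_t(a,b)=\sqrt{\frac2{\pi t}}\,e^{-\frac{(a+b)^2}{2t}}\,\frac1{\pi\sqrt{ab}} .
\end{equation*}
Thus $L^1_t/L_t$ is independent of $L_t$ and has the arcsine law.

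\section{Preliminary results}

The letter $c$ stands for positive constants which depend only on $C$ and $q$, and whose value may change.

\subsection{The reflected process}

The process $X$ is a strong Markov process on $\overline C$, and from every starting point
\begin{equation}
\label{eq:skorokhod}
X_t=X_0+B_t+\int_0^tn(X_s)\,\dd L_s ,
\end{equation}
with $B$ a standard Brownian motion. Its transition density is the Neumann heat kernel $N_t(x,y)$. If $\sigma$ is the surface measure and $f\geq0$, then
\begin{equation}
\label{eq:revuz}
\EE_x\int_0^\infty f(t,X_t)\,\dd L_t=\frac12\int_0^\infty\!\!\int_{\partial C}f(t,y)N_t(x,y)\,\sigma(\dd y)\,\dd t .
\end{equation}
See \cite{BH90,BH91,FT96} for these facts. Flattening the boundary and reflecting across it gives a uniformly elliptic operator in divergence form on $\RR^d$. By the Nash--Aronson estimates \cite{Ar67}, $N$ is therefore continuous up to the boundary and
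\begin{equation}
\label{eq:gauss}
c^{-1}t^{-d/2}e^{-c|x-y|^2/t}\leq N_t(x,y)\leq ct^{-d/2}e^{-|x-y|^2/(ct)} .
\end{equation}
The pair $(X,L)$ has Brownian scaling. Since $\langle y,n(y)\rangle=0$ on $\partial C$, the process $|X|$ is a Bessel process of dimension $d$, so that $X$ never visits the vertex at a positive time. We denote the Robin semigroup by
\begin{equation*}
Q_tf(x)=\EE_x[e^{-A_t}f(X_t)].
\end{equation*}

In a wedge we shall also use the kernel
\begin{equation*}
R(x,y)=\frac12\int_0^\infty e^{-t/2}N_t(x,y)\,\dd t .
\end{equation*}
The Neumann problem does separate in polar coordinates, and one has the classical expansion
\begin{equation}
\label{eq:neumann}
N_t(re^{i\theta},r'e^{i\theta'})=\frac{e^{-\frac{r^2+r'^2}{2t}}}{\alpha t}\sum_{m\in\ZZ}I_{|m|\nu}\Big(\frac{rr'}t\Big)\cos(m\nu\theta)\cos(m\nu\theta').
\end{equation}
With $K_0$ the Macdonald function, \eqref{eq:neumann} and \eqref{eq:gauss} give
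\begin{equation}
\label{eq:R}
R(0,y)=K_0(|y|)/\alpha,\qquad R(x,y)\leq cK_0(|x-y|/c).
\end{equation}
In particular $R(\cdot,y)$ is bounded in $L^1(\sigma)$ and in $L^2(\sigma)$, uniformly in $y$. We record two standard integrals \cite[Chapter XIII]{Wa44}, valid for $|\Re w|<\pi/2$ and for $\mu,s>0$:
\begin{equation}
\label{eq:bessel}
\int_0^\infty e^{-r\cos w}K_0(r)\,\dd r=\frac w{\sin w},\qquad
\int_0^\infty e^{-z\cosh s}I_\mu(z)\frac{\dd z}z=\frac{e^{-\mu s}}\mu .
\end{equation}

\subsection{The absorbed process}

\begin{lemma}[\cite{DB87,BS97}]
\label{lem:dirichlet}
Let $p'=\min(p_2,p+2)>p$. For all $y\in\overline C$ and $t>0$,
\begin{equation*}
\big|t^{p/2}\,\PP_y[\tau>t]-\kappa u(y)\big|\leq c\,|y|^{p'}t^{(p-p')/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. The bound is trivial if $|y|\geq1$ or $y\in\partial C$. Otherwise we use the series of \cite[Theorem 1]{BS97},
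\begin{equation*}
\PP_y[\tau>1]=\sum_{j\geq1}\kappa_j|y|^{p_j}\,{}_1F_1\big(p_j/2;\,p_j+d/2;\,-|y|^2/2\big)\,m_j(y/|y|).
\end{equation*}
The hypergeometric factors lie in $[0,1]$ and the first one is $1+O(|y|^2)$. Moreover $\sum_j|\kappa_j|\,\|m_j\|_\infty<\infty$, because $\|m_j\|_\infty$ grows at most polynomially in $p_j$ and $p_j\geq j^{1/(d-1)}/c$.
\end{proof}

\begin{lemma}[\cite{VY12}]
\label{lem:bougerol}
In a wedge, for all $r>0$,
\begin{equation*}
\EE_{re^{i\alpha/2}}[e^{-\tau/2}]=\frac{2\nu}\pi\int_0^\infty\frac{\cos(r\sinh y)}{\cosh\nu y}\,\dd y .
\end{equation*}
\end{lemma}

\begin{proof}
By the skew-product representation, $\tau=r^2\int_0^He^{2\beta_s}\dd s$, where $\beta$ is a linear Brownian motion and $H$ is the exit time from $(-\alpha/2,\alpha/2)$ of an independent one. Bougerol's identity \cite{Bo83} gives $\EE[e^{-\tau/2}]=\EE[\cos(r\sinh\beta_H)]$, and $\beta_H$ has density $\nu/(\pi\cosh\nu y)$.
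\end{proof}

\subsection{General strategy}

For part \ref{A} we construct $h$ as the limit of $Q_tu$, and compare $X$ with the absorbed process after an intermediate time. This is the pattern used for random walks by Denisov and Wachtel \cite{DW15}. For part \ref{B} we adapt the contour integrals of the sloping beach problem \cite{Pe52}; the auxiliary function \eqref{eq:E} comes from that theory, see also \cite{LP22}.

Parts \ref{C} and \ref{D} start from a functional equation for Laplace transforms along the two sides, of the kind used in \cite{FR19} for stationary distributions. That equation is inhomogeneous, and we do not solve it. Instead we observe that a law carried by a quadrant is determined by the \emph{odd part} of its characteristic function. The odd part is governed by homogeneous difference equations of Malyuzhinets type \cite{Ma58}, and the single value that we need can be extracted from them by Liouville's theorem.

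\section{Precise statements and proofs of parts \ref{A}--\ref{D}}

\subsection{Part \ref{A} (survival in a general cone)}

\begin{theorem}
\label{thm:A}
Assume \ref{H1} and \ref{H2}. As $t\to\infty$, $Q_tu$ increases to a function $h$ which is finite and positive on $\overline C$, and $Q_th=h$. There is $\epsilon\in(0,p)$ such that $0\leq h(x)-u(x)\leq c(1+|x|)^{p-\epsilon}$ and, for every $x\in\overline C$,
\begin{equation*}
S(t,x)=\kappa h(x)t^{-p/2}(1+O(t^{-\epsilon})),\quad t\to\infty .
\end{equation*}
If $g$ is a locally bounded Borel function on $\overline C$ with $Q_tg=g$ for all $t$, and $g(x)=bu(x)+o(|x|^p)$ at infinity for some $b\in\RR$, then $g=bh$.
\end{theorem}

\begin{proof}
Fix $x$ and put $t_0=\max(t_*,|x|^2)$, where $t_*\geq1$ will be chosen independently of $x$. Define
\begin{equation}
\label{eq:Sigma}
U(s)=Q_su(x),\qquad\Sigma(s)=t_0^{p/2}+\sup_{r\leq s}r^{p/2}S(r,x).
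\end{equation}
We shall bound each of these two functions in terms of the other. Let $\eta\in(0,p)$ be given by Lemma \ref{lem:killing} below.

Since $A$ vanishes up to time $\tau$ and $u(X_{t\wedge\tau})$ is a martingale, we have
\begin{equation*}
Q_su(y)-u(y)=\EE_y[e^{-A_s}u(X_s);\tau\leq s]\geq0 .
\end{equation*}
Hence $U$ is nondecreasing. By the Cauchy--Schwarz inequality and Lemma \ref{lem:killing},
\begin{equation}
\label{eq:one_step}
Q_su(y)-u(y)\leq cs^{-\eta/2}(|y|^p+s^{p/2}),\quad s\geq1 .
\end{equation}
We apply $Q_s$ to this bound and use Lemma \ref{lem:moments} below to get
\begin{equation}
\label{eq:first}
U(2s)-U(s)\leq cs^{-\eta/2}\,\Sigma(s),\quad s\geq t_0 .
\end{equation}
Next, $S(t+s,x)=Q_s[S(t,\cdot)](x)$ and $S(t,y)=\PP_y[\tau>t]+\EE_y[e^{-A_t};\tau\leq t]$. Lemmas \ref{lem:dirichlet}, \ref{lem:killing} and \ref{lem:moments} therefore give, for $t\geq s\geq t_0$,
\begin{equation}
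\label{eq:second}
\big|t^{p/2}S(t+s,x)-\kappa U(s)\big|\leq c\Big((s/t)^{(p'-p)/2}+t^{-\eta}(t/s)^{p/2}\Big)\Sigma(s).
\end{equation}
So far the constants depend neither on $x$ nor on $t_*$.

Take $t=Ms$ in \eqref{eq:second}. Choosing first $M\geq1$ and then $t_*$ large enough, we obtain
\begin{equation*}
r^{p/2}S(r,x)\leq2^{p/2}\kappa U(s)+\Sigma(s)/2,\quad\text{for } r=(M+1)s,\ s\geq t_0 .
\end{equation*}
For $r\leq(M+1)t_0$ we simply use $S\leq1$. As $U$ and $\Sigma$ are nondecreasing and finite, it follows that
\begin{equation*}
\Sigma(s)\leq c\big(t_0^{p/2}+U(s)\big),\quad s\geq t_0 .
\end{equation*}
By \eqref{eq:first}, doubling $s$ multiplies $t_0^{p/2}+U(s)$ by at most $1+cs^{-\eta/2}$. The product of these factors over $s=2^jt_0$ is bounded, and $U(t_0)\leq ct_0^{p/2}$. Hence
\begin{equation}
\label{eq:bounded}
\sup_s\Sigma(s)\leq ct_0^{p/2},
\end{equation}
and $h(x)=\lim U(s)$ is finite. It is positive because $h\geq Q_1u$, and $Q_th=h$ by monotone convergence. Summing \eqref{eq:first} we find
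\begin{equation}
\label{eq:rate}
0\leq h(x)-U(s)\leq cs^{-\eta/2}t_0^{p/2},\quad s\geq t_0 .
\end{equation}
Together with \eqref{eq:one_step} at $s=t_0$, this yields $h(x)-u(x)\leq c(1+|x|)^{p-\eta}$. The asymptotics of $S$ follows from \eqref{eq:second}, \eqref{eq:bounded} and \eqref{eq:rate} with $s=t^{1-\eta/p}$.

Finally, let $g$ be as in the statement. For every $\delta>0$ there is $c_\delta$ such that $|g(y)-bh(y)|\leq\delta|y|^p+c_\delta$ on $\overline C$. Applying $Q_t$, and using Lemma \ref{lem:moments} and \eqref{eq:bounded}, we get $|g(x)-bh(x)|\leq c\delta t_0^{p/2}+c_\delta S(t,x)$ for $t\geq t_0$. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

It remains to establish the two lemmas invoked above. The first one says that a path which has touched the boundary is unlikely to survive.

\begin{lemma}
\label{lem:killing}
There is $\eta\in(0,p)$ such that $\EE_y[e^{-A_t};\tau\leq t]\leq ct^{-\eta}$ for all $y\in\overline C$ and $t\geq1$.
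\end{lemma}

\begin{proof}
Suppose first that $y\in\partial C$, and let $r\geq1$. By \eqref{eq:revuz} and \eqref{eq:gauss} we have $\EE_z[L_{r^2}]\leq cr$ for all $z$, whence $\EE_z[(L_{r^2})^2]\leq cr^2$ by the Markov property. For the same reason $\EE_z[L_{r^2}]\geq r/c$ when $|z-y|\leq r$. For such $z$ the Paley--Zygmund inequality gives $\PP_z[L_{r^2}\geq c_0]\geq2c_0$, with $c_0>0$ depending only on $C$. By \eqref{eq:skorokhod}, we also have $\EE_z[\sup_{t\leq r^2}|X_t-z|]\leq cr$. So there is $K>1$ such that, with $\PP_z$-probability at least $c_0$, the local time reaches $c_0$ before $X$ leaves the ball of center $y$ and radius $Kr$.

We apply the strong Markov property at the exit times from the balls of radii $1,K,\ldots,K^{j-1}$. With $\vartheta=1-c_0(1-e^{-c_0\inf q})<1$, this gives
\begin{equation*}
\EE_y[e^{-A_s}]\leq\vartheta^j+\PP_y[|X_s-y|\leq K^j]\leq\vartheta^j+cK^{jd}s^{-d/2}.
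\end{equation*}
Taking $K^j$ of order $s^{1/4}$, we obtain $\EE_y[e^{-A_s}]\leq cs^{-\eta'}$ for some $\eta'>0$, uniformly in $y\in\partial C$ and $s\geq1$.

Now let $y\in\overline C$, $t\geq4$ and $s=\sqrt t$. The event $\{\tau\leq t-s\}$ contributes at most $cs^{-\eta'}$. On the event $\{t-s<\tau\leq t\}$, the distance from $y+B_{t-s}$ to $\partial C$ is at most $\sup_{r\leq s}|B_{t-s+r}-B_{t-s}|$. By \ref{H1}, the probability that this distance is at most $\rho$ is bounded by $c\rho/\sqrt t$. By independence of the increments, the second event thus has probability at most $c\sqrt{s/t}=ct^{-1/4}$.
\end{proof}

\begin{lemma}
\label{lem:moments}
Let $t_0\geq\max(1,|x|^2)$ and let $\Sigma$ be as in \eqref{eq:Sigma}. For $0\leq\gamma\leq p+2$ and $s\geq t_0$,
\begin{equation*}
\EE_x[e^{-A_s}|X_s|^\gamma]\leq cs^{(\gamma-p)/2}\,\Sigma(s).
\end{equation*}
\end{lemma}

\begin{proof}
Fix an even integer $k\geq p+2$ and put $V=\sup_{r\leq s}\EE_x[e^{-A_r}|X_r|^k]<\infty$. The function $|y|^k$ has zero normal derivative and $e^{-A}$ is nonincreasing. It\^o's formula and H\"older's inequality thus give
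\begin{equation*}
V\leq|x|^k+cV^{1-2/k}\int_0^sS(r,x)^{2/k}\dd r\leq|x|^k+cV^{1-2/k}\,\Sigma(s)^{2/k}s^{1-p/k}.
\end{equation*}
Since $|x|^k\leq t_0^{p/2}s^{(k-p)/2}$, we get $V\leq cs^{(k-p)/2}\Sigma(s)$. This is the required bound with $\gamma=k$. The case $\gamma=0$ is the definition of $\Sigma$, and H\"older's inequality covers the values in between.
\end{proof}

\subsection{Part \ref{B} (the prefactor in a wedge)}

From now on $C$ is a wedge. In this subsection $q$ equals a constant $q_j>0$ on $\partial_jC$, and complex variables live on the Riemann surface of the logarithm. Define
\begin{equation}
\label{eq:E}
E(\zeta)=\exp\Big(\frac1\pi\int_0^\infty\Log\big(1+(s/\zeta)^\nu\big)\frac{\dd s}{1+s^2}\Big),\quad|\arg\zeta|<\alpha,
\end{equation}
where $\Log$ is the principal branch, and
\begin{equation*}
\Psi(\zeta)=E(\zeta e^{i\alpha}/q_1)\,E(\zeta/q_2),\quad-\alpha<\arg\zeta<0 .
\end{equation*}
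By Lemma \ref{lem:Psi} below, $\Psi$ continues analytically to $-\alpha-3\pi/2<\arg\zeta<3\pi/2$. Let $\mathcal H$ be Hankel's contour, which comes from infinity along $\arg w=-\pi$, follows the unit circle, and leaves along $\arg w=\pi$. We set
\begin{equation}
\label{eq:v}
v(z)=\Re\Phi(z),\qquad\Phi(z)=\frac1{2\pi i}\int_{\mathcal H}e^w\,\Psi(w/z)\frac{\dd w}w,\qquad0\leq\arg z\leq\alpha .
\end{equation}

\begin{theorem}
\label{thm:B}
The function $v$ is the only harmonic function in $C$ which is continuous on $\overline C$, is of class $\mathcal C^2$ on $\overline C\setminus\{0\}$, satisfies $\partial_nv=q_jv$ on $\partial_jC$ and $v(0)=1$, and is of the form $br^\nu\sin\nu\theta+o(r^\nu)$ at infinity for some $b$. One has
\begin{equation}
\label{eq:b}
b=\frac{(q_1q_2)^{\nu/2}}{\Gamma(1+\nu)},
\end{equation}
and for every $x\in\overline C$,
\begin{equation*}
S(t,x)=\frac4\pi\,\Gamma(1+\nu/2)\,\frac{v(x)}{(2q_1q_2t)^{\nu/2}}\,(1+O(t^{-\epsilon})),\quad t\to\infty .
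\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Psi}, $\Psi(\zeta)=O(1+|\zeta|^{-\nu})$ in closed subsectors. So $\Phi$ is holomorphic for $-\pi/2<\arg z<\alpha+\pi/2$. We use dominated convergence and Hankel's formula $\frac1{2\pi i}\int_{\mathcal H}e^ww^{-s}\dd w=1/\Gamma(s)$ to obtain, uniformly for $0\leq\arg z\leq\alpha$,
\begin{equation*}
\lim_{z\to0}\Phi(z)=1,\qquad\lim_{z\to\infty}z^{-\nu}\Phi(z)=-i\,\frac{(q_1q_2)^{\nu/2}}{\Gamma(1+\nu)} .
\end{equation*}
This gives the behavior of $v$ at the vertex and at infinity, with $b$ as in \eqref{eq:b}.

On holomorphic functions, $\partial_n=i\partial_r$ along $\partial_1C$ and $\partial_n=-i\partial_r$ along $\partial_2C$. Substitute $w=rs$ in \eqref{eq:v} and deform the contour back to $\mathcal H$. With the notation \eqref{eq:Psi12} we find
\begin{align*}
(\partial_n-q_1)\Phi(r)&=\frac1{2\pi}\int_{\mathcal H}e^{rs}\,\Psi_1(s)\,\dd s,\\
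(\partial_n-q_2)\Phi(re^{i\alpha})&=-\frac1{2\pi}\int_{\mathcal H}e^{rs}\,\Psi_2(s)\,\dd s .
\end{align*}
Both integrals are purely imaginary, because $\Psi_j(\bar s)=\overline{\Psi_j(s)}$ and conjugation reverses $\mathcal H$. Hence $v$ satisfies the boundary conditions.

Let now $g$ be any function with the properties listed in the theorem. If $x\neq0$, then $X$ avoids the vertex, and $e^{-A_t}g(X_t)$ is a local martingale by It\^o's formula. It is a martingale since $|g(y)|=O(1+|y|^\nu)$, so $Q_tg(x)=g(x)$. At the vertex we deduce $Q_tg(0)=Q_sg(0)$ for $0<s<t$, and $Q_sg(0)\to g(0)$ as $s\to0$. By Theorem \ref{thm:A}, $g$ is a multiple of $h$, so that $g=h/h(0)$. This proves uniqueness. Comparing $v$ and $\kappa h$ at infinity by means of \eqref{eq:kappa_wedge} and \eqref{eq:b} gives the last formula.
\end{proof}

\begin{lemma}
\label{lem:Psi}
The function $\Psi$ extends holomorphically to the sector $-\alpha-3\pi/2<\arg\zeta<3\pi/2$. Uniformly in closed subsectors,
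\begin{equation}
\label{eq:Psi_limits}
\lim_{\zeta\to\infty}\Psi(\zeta)=1,\qquad\lim_{\zeta\to0}\zeta^\nu\Psi(\zeta)=-i(q_1q_2)^{\nu/2}.
\end{equation}
Moreover, the functions
\begin{equation}
\label{eq:Psi12}
\Psi_1(s)=(1+iq_1/s)\Psi(s),\qquad\Psi_2(s)=(1-iq_2/s)\Psi(se^{-i\alpha})
\end{equation}
are real for $\arg s=0$.
\end{lemma}

\begin{proof}
Substitute $s=|\zeta|s'$ in \eqref{eq:E}. The logarithm then has at worst an integrable singularity at $s'=1$. It follows that $E$ is continuous on $|\arg\zeta|\leq\alpha$, and tends to $1$ at infinity uniformly in this sector. On the ray $\arg\zeta=\pm\alpha$, the imaginary part of the logarithm is $\mp\pi$ for $s>|\zeta|$ and $0$ for $s<|\zeta|$. Thus, for $\rho>0$,
\begin{equation*}
E(\rho)>0,\qquad\arg E(\rho e^{\pm i\alpha})=\mp\arctan(1/\rho).
\end{equation*}
This proves the assertion on $\Psi_1$ and $\Psi_2$. Next, the substitution $s\mapsto1/s$ and the identity $\int_0^\infty(1+s^2)^{-1}\log s\,\dd s=0$ give
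\begin{equation*}
E(\zeta)=\zeta^{-\nu/2}E(1/\zeta).
\end{equation*}
Since $e^{-i\alpha\nu/2}=-i$, we obtain \eqref{eq:Psi_limits} for $-\alpha\leq\arg\zeta\leq0$.

Schwarz reflection of $\Psi_1$ and $\Psi_2$ now yields
\begin{equation*}
\Psi(s)=\frac{s-iq_1}{s+iq_1}\,\overline{\Psi(\bar s)},\qquad
\Psi(se^{-i\alpha})=\frac{s+iq_2}{s-iq_2}\,\overline{\Psi(\bar se^{-i\alpha})}.
\end{equation*}
The first fraction has no pole for $0\leq\arg s<3\pi/2$, and the second has none for $-3\pi/2<\arg s\leq0$. Within these limits, each use of the two formulas widens the sector by $\alpha$ on both sides, so finitely many steps give the extension. Both fractions tend to $1$ at infinity and to $-1$ at zero. Hence each step preserves \eqref{eq:Psi_limits}.
\end{proof}

\subsection{Part \ref{C} (L\'evy's identity in a wedge)}

\begin{theorem}
\label{thm:C}
For every $\alpha\in(0,2\pi)$ and all $r,t>0$,
\begin{equation*}
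\PP_0[L_t\leq r]=\PP_{re^{i\alpha/2}}[\tau>t].
\end{equation*}
\end{theorem}

Let $T$ be an exponential time of rate $1/2$, independent of $X$. This theorem and the next one both rest on the following formula, which is proved in section \ref{sec:sine}.

\begin{proposition}
\label{prop:sine}
For every $\alpha\in(0,2\pi)$ and all $y_1,y_2\in\RR$,
\begin{equation}
\label{eq:sine}
\EE_0\big[\sin(L^1_T\sinh y_1+L^2_T\sinh y_2)\big]=\frac\nu2\,\frac{\tanh y_1+\tanh y_2}{\cosh(\nu(y_1+y_2)/2)} .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $y_1=y_2=y$ and $\xi=\sinh y$ in \eqref{eq:sine}. Since $\EE_0[L_T]<\infty$, we get
\begin{equation*}
\int_0^\infty\cos(\xi r)\,\PP_0[L_T>r]\,\dd r=\frac{\EE_0[\sin\xi L_T]}\xi=\frac\nu{\cosh y\cosh\nu y}.
\end{equation*}
The right-hand side is integrable in $\xi$. By Fourier inversion and right-continuity,
\begin{equation}
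\label{eq:tail}
\PP_0[L_T>r]=\frac{2\nu}\pi\int_0^\infty\frac{\cos(r\sinh y)}{\cosh\nu y}\,\dd y,\quad r\geq0 .
\end{equation}
By Lemma \ref{lem:bougerol}, this equals $\PP_{re^{i\alpha/2}}[\tau\leq T]$ for $r>0$. After scaling, the equality says that the functions $s\mapsto\PP_0[L_s>1]$ and $s\mapsto\PP_{e^{i\alpha/2}}[\tau\leq s]$ have the same Laplace transform at $r^2/2$. Both are monotone and the second is continuous, so they coincide. Scaling once more gives the theorem.
\end{proof}

\begin{remark}
For constant $q$, Theorem \ref{thm:C} gives at all times
\begin{equation*}
S(t,0)=\int_0^\infty qe^{-qr}\,\PP_{re^{i\alpha/2}}[\tau>t]\,\dd r .
\end{equation*}
Starting at the vertex of a partially reactive wedge thus amounts to starting in an absorbing wedge, at an exponentially distributed distance along the bisector. With Lemma \ref{lem:dirichlet} this gives a second derivation of \eqref{eq:b} for $q_1=q_2$, in which $\Gamma(1+\nu)$ appears as a moment of the exponential law.
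\end{remark}

\subsection{Part \ref{D} (joint law of the two local times)}

\begin{theorem}
\label{thm:D}
For every $\alpha\in(0,2\pi)$ and $t>0$, the law of $(L^1_t,L^2_t)$ under $\PP_0$ has the density $f_t$ given by \eqref{eq:density}.
\end{theorem}

\begin{proof}
We write
\begin{equation*}
f_t(a,b)=\frac\nu{\pi t}\,e^{-\frac{(a-b)^2}{2t}}\,\omega\Big(\frac{ab}t\Big),\qquad
\omega(z)=\frac{\nu e^{-z}}z\sum_{n=0}^\infty(-1)^n(2n+1)I_{(n+1/2)\nu}(z).
\end{equation*}
By Lemma \ref{lem:omega} below, $\omega$ is a probability density. Let $f=\frac12\int_0^\infty e^{-t/2}f_t\,\dd t$. The substitution $t=ab/z$ gives
\begin{equation*}
f(a,b)=\frac\nu{2\pi}\int_0^\infty W_z(a,b)\,\omega(z)\frac{\dd z}z,\qquad
W_z(a,b)=\exp\Big(-\frac{ab}{2z}-\frac{z(a-b)^2}{2ab}\Big).
\end{equation*}
In the coordinates $a=\rho e^s$, $b=\rho e^{-s}$, we have $\dd a\,\dd b=2\rho\,\dd\rho\,\dd s$ and $W_z=\exp(-\rho^2/(2z)+z-z\cosh2s)$. So $W_z$ has integral $2ze^zK_0(z)$. As $\omega(z)=O(z^{\nu/2-1})$ near $0$, the function $f$ is integrable.

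Put $\xi_j=\sinh y_j$, $c_j=\cosh y_j$ and $\chi=\xi_1e^s+\xi_2e^{-s}$. We have
\begin{equation*}
\int_0^\infty2\rho\sin(\rho\chi)e^{-\rho^2/(2z)}\dd\rho=\sqrt{2\pi}\,z^{3/2}\chi e^{-z\chi^2/2},
\end{equation*}
and $\chi^2/2+\cosh2s=\xi_1\xi_2+(c_1^2e^{2s}+c_2^2e^{-2s})/2$. Furthermore,
\begin{equation*}
\int_\RR\chi\,e^{-z(c_1^2e^{2s}+c_2^2e^{-2s})/2}\,\dd s=\sqrt{\frac\pi{2z}}\Big(\frac{\xi_1}{c_1}+\frac{\xi_2}{c_2}\Big)e^{-zc_1c_2}.
\end{equation*}
Since $c_1c_2+\xi_1\xi_2=\cosh(y_1+y_2)$, these formulas combine into
\begin{equation*}
\iint\sin(a\xi_1+b\xi_2)W_z(a,b)\,\dd a\,\dd b=\pi z(\tanh y_1+\tanh y_2)\,e^{-z(\cosh(y_1+y_2)-1)} .
\end{equation*}
By Lemma \ref{lem:omega}, the sine transform of $f$ is therefore the right-hand side of \eqref{eq:sine}.

The sine transform of a finite measure $\mu$ determines $\mu-\check\mu$, where $\check\mu$ is the image of $\mu$ under $x\mapsto-x$. If $\mu$ is carried by $[0,\infty)^2\setminus\{0\}$, it thus determines $\mu$. Now $\PP_0[L_T>0]=1$ by \eqref{eq:tail}, so $(L^1_T,L^2_T)$ has density $f$.

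Let $\phi$ be bounded and continuous. By scaling, we deduce that the continuous functions $t\mapsto\EE_0[\phi(L^1_t,L^2_t)]$ and $t\mapsto\iint\phi f_t$ have the same Laplace transform. Hence they are equal.
\end{proof}

The Laplace transform in the next lemma also occurs in \cite{VY12}, in connection with the exit time.

\begin{lemma}
\label{lem:omega}
The function $\omega$ is a probability density on $(0,\infty)$, and
\begin{equation*}
\int_0^\infty e^{-z(\cosh s-1)}\omega(z)\,\dd z=\frac1{\cosh(\nu s/2)},\quad s\in\RR .
\end{equation*}
\end{lemma}

\begin{proof}
For $s>0$, formula \eqref{eq:bessel} allows us to integrate term by term, and the result is $2\sum_n(-1)^ne^{-(n+1/2)\nu s}=1/\cosh(\nu s/2)$. As a function of $\lambda=\cosh s-1$, the quantity $s^2$ has derivative $2s/\sinh s=2\int_0^\infty e^{-\lambda z}e^{-z}K_0(z)\dd z$, so it is a Bernstein function. The map $x\mapsto1/\cosh(\nu\sqrt x/2)$ is completely monotone, being the Laplace transform of a Brownian exit time from an interval. Thus $1/\cosh(\nu s/2)$ is completely monotone in $\lambda$, with value $1$ at $0$. We conclude by Bernstein's theorem and the uniqueness of Laplace transforms.
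\end{proof}

\subsection{Proof of Proposition \ref{prop:sine}}
\label{sec:sine}

Put $\xi_j=\sinh y_j$ and $\Lambda_t=\xi_1L^1_t+\xi_2L^2_t$. In the first four steps we assume that $\alpha<\pi/2$ and that $\xi=(\xi_1,\xi_2)$ is small. The last step removes both restrictions.

\subsubsection*{The functional equation}

For $|\Re w|\leq\pi/2$, define
\begin{equation*}
g_j^\pm(w)=\EE_0\int_0^\infty\exp\big(-t/2\mp i\Lambda_t-|X_t|\cos w\big)\,\dd L^j_t .
\end{equation*}
These functions are even and continuous in the strip, and holomorphic inside it. Let $\alpha-\pi/2<\Re w<\pi/2$ and $\zeta=(\cos w,\sin w)$. For the bilinear scalar product we have $\langle\zeta,\zeta\rangle=1$, and $\langle\zeta,re^{i\theta}\rangle=r\cos(w-\theta)$ has nonnegative real part on $\overline C$. Moreover $\langle\zeta,n\rangle$ equals $\sin w$ on $\partial_1C$ and $\sin(\alpha-w)$ on $\partial_2C$. We apply It\^o's formula to $\exp(-t/2\mp i\Lambda_t-\langle\zeta,X_t\rangle)$, whose modulus is at most $e^{-t/2}$. The terms in $\dd t$ cancel. Taking expectations and letting $t\to\infty$, we get
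\begin{equation}
\label{eq:functional}
(\sin w\pm i\xi_1)\,g_1^\pm(w)+(\sin(\alpha-w)\pm i\xi_2)\,g_2^\pm(\alpha-w)=1 .
\end{equation}

For $0<\Re w<\pi$ we have $\Re\sin w>0$, so $\sin w\pm i\xi_j\neq0$. We may therefore solve \eqref{eq:functional} for $g_1^\pm(w)$ and, after changing $w$ into $\alpha-w$, for $g_2^\pm(w)$. This extends all four functions holomorphically to the strip
\begin{equation*}
\mathcal S=\{-\pi/2<\Re w<\pi/2+\alpha\},
\end{equation*}
and \eqref{eq:functional} holds throughout $\mathcal S$.

Since $e^{\mp i\Lambda_T}=1\mp i\int_0^Te^{\mp i\Lambda_t}\dd\Lambda_t$, we have $\EE_0[e^{\mp i\Lambda_T}]=1\mp i\sum_j\xi_jg_j^\pm(\pi/2)$. Consequently
\begin{equation}
\label{eq:target}
2\,\EE_0[\sin\Lambda_T]=\xi_1F_1(0)+\xi_2F_2(0),
\end{equation}
where
\begin{equation*}
F_j(z)=g_j^+(\pi/2-z)+g_j^-(\pi/2+z),\quad|\Re z|<\alpha .
\end{equation*}
Lemma \ref{lem:infinity} below shows that, uniformly for $|\Re z|\leq\alpha/2$,
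\begin{equation}
\label{eq:F_limits}
\lim_{\Im z\to\pm\infty}F_j(z)\cos z=\nu_\pm,\qquad\nu_\pm=\nu\pm i(\gamma^--\gamma^+).
\end{equation}
All that we shall use about these limits is that they do not depend on $j$, that $\nu_++\nu_-=2\nu$, and that $\nu_\pm\to\nu$ as $\xi\to0$.

\subsubsection*{The homogeneous equations}

Let $-\alpha<\Re z<0$. We write \eqref{eq:functional} with the upper sign at $w=\pi/2-z$, and with the lower sign at $w=-\pi/2-z$. Using evenness in $|\Re w|<\pi/2$, we obtain
\begin{align*}
(\cos z+i\xi_1)\,g_1^+(\pi/2-z)-(\cos(z+\alpha)-i\xi_2)\,g_2^+(\pi/2-z-\alpha)&=1,\\
-(\cos z+i\xi_1)\,g_1^-(\pi/2+z)+(\cos(z+\alpha)-i\xi_2)\,g_2^-(\pi/2+z+\alpha)&=1 .
\end{align*}
Subtraction removes the right-hand sides. Together with the same computation with the two sides exchanged, it gives
\begin{equation}
\label{eq:homogeneous}
\begin{aligned}
(\cos z+i\xi_1)F_1(z)&=(\cos(z+\alpha)-i\xi_2)F_2(z+\alpha),\\
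(\cos z+i\xi_2)F_2(z)&=(\cos(z+\alpha)-i\xi_1)F_1(z+\alpha).
\end{aligned}
\end{equation}

\subsubsection*{A conserved quantity}

For $|\Re z|<\alpha$, let
\begin{equation*}
\Pi_j(z)=(\cos^2z+\xi_j^2)F_j(z)F_j(-z).
\end{equation*}
The second equation in \eqref{eq:homogeneous}, taken at the point $-z-\alpha$, reads
\begin{equation*}
(\cos z-i\xi_1)F_1(-z)=(\cos(z+\alpha)+i\xi_2)F_2(-z-\alpha).
\end{equation*}
Multiplying it by the first one, we get $\Pi_1(z)=\Pi_2(z+\alpha)$ for $-\alpha<\Re z<0$. Symmetrically, $\Pi_2(z)=\Pi_1(z+\alpha)$. So $\Pi_1$ and $\Pi_2$ extend to entire functions, each of which is the translate of the other by $\alpha$. They are bounded by \eqref{eq:F_limits}. By Liouville's theorem they are constant, and \eqref{eq:F_limits} identifies the constant as $\nu_+\nu_-$. In particular
\begin{equation}
\label{eq:F0}
F_j(0)^2\cosh^2y_j=\nu_+\nu_- .
\end{equation}
As $\nu_+\nu_-\neq0$ for small $\xi$, we also see that $F_1$ and $F_2$ have no zero in $|\Re z|<\alpha$.

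\subsubsection*{Computation of $\nu_+\nu_-$}

We may now choose a holomorphic logarithm $\ell(z)$ of $F_1(z)F_2(z)\cos^2z$ in $|\Re z|<\alpha$. By \eqref{eq:F_limits}, it has limits $\ell_\pm$ as $\Im z\to\pm\infty$, uniformly for $|\Re z|\leq\alpha/2$, and $e^{\ell_\pm}=\nu_\pm^2$. Suppose that $|\xi_j|<\cos(\alpha/2)$. The product of the two equations \eqref{eq:homogeneous} gives, on the line $\Re z=-\alpha/2$,
\begin{equation*}
\ell(z+\alpha)-\ell(z)=\sum_{j=1}^2\Big\{\Log\Big(1+\frac{i\xi_j}{\cos z}\Big)-\Log\Big(1-\frac{i\xi_j}{\cos(z+\alpha)}\Big)\Big\}.
\end{equation*}
No multiple of $2\pi i$ appears, because both sides vanish at infinity. We integrate $\ell$ around the rectangle $|\Re z|\leq\alpha/2$, $|\Im z|\leq Y$, and let $Y\to\infty$. In each of the resulting integrals of a $\Log$ term, the line of integration can be moved so that the argument of the cosine is imaginary. This leads to
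\begin{equation*}
\alpha(\ell_+-\ell_-)=-2\sum_{j=1}^2\int_\RR\arctan\Big(\frac{\xi_j}{\cosh s}\Big)\dd s=-2\pi(y_1+y_2),
\end{equation*}
where the last equality is checked by differentiating in $\xi_j$. Thus $(\nu_+/\nu_-)^2=e^{-2\nu(y_1+y_2)}$. Since $\nu_+/\nu_-$ is close to $1$, it equals $e^{-\nu(y_1+y_2)}$. With $\nu_++\nu_-=2\nu$ we find
\begin{equation*}
\nu_+\nu_-=\frac{\nu^2}{\cosh^2(\nu(y_1+y_2)/2)} .
\end{equation*}
As $\xi\to0$, $F_j(0)$ tends to $\frac2\alpha\int_0^\infty K_0=\nu$ by dominated convergence. So for small $\xi$ we must take the positive square root in \eqref{eq:F0}, and \eqref{eq:target} becomes \eqref{eq:sine}.

\subsubsection*{Extension to all angles}

Let $\alpha\in(0,2\pi)$. Write $R_{jk}(r,r')$ for the value of $R$ at the points of $\partial_jC$ and $\partial_kC$ with moduli $r$ and $r'$. By \eqref{eq:revuz}, \eqref{eq:R} and the Markov property, we have Kac's moment formula
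\begin{equation}
\label{eq:kac}
\frac{\EE_0[\Lambda_T^n]}{n!}=\sum_{j_1,\ldots,j_n}\xi_{j_1}\cdots\xi_{j_n}\int_{(0,\infty)^n}\frac\nu\pi K_0(r_1)\prod_{l=2}^nR_{j_{l-1}j_l}(r_{l-1},r_l)\,\dd r .
\end{equation}
The integrals are at most $c^n$, so $L_T$ has an exponential moment. Hence both sides of \eqref{eq:sine} are real-analytic functions of $\xi\in\RR^2$, and it suffices to compare their Taylor coefficients at $\xi=0$. Those of the right-hand side are polynomials in $\nu$. We have shown that the coefficients agree for $\nu>2$. It is thus enough to prove that the integrals in \eqref{eq:kac} are analytic functions of $\nu\in(1/2,\infty)$.

By \eqref{eq:neumann},
\begin{equation*}
R_{jk}(r,r')=\frac\nu{2\pi}\int_0^\infty e^{-\frac t2-\frac{r^2+r'^2}{2t}}\sum_{m\in\ZZ}(-1)^{m(j-k)}I_{|m|\nu}\Big(\frac{rr'}t\Big)\frac{\dd t}t ,
\end{equation*}
and each term of the series is entire in $\nu$. For $z>0$ there is a probability measure $\mathsf h_z$ on $(0,\infty)$, the Hartman--Watson law \cite{Yo80}, such that
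\begin{equation*}
I_\mu(z)=I_0(z)\int_0^\infty e^{-\mu^2s/2}\,\mathsf h_z(\dd s),\quad\mu\geq0 .
\end{equation*}
By analyticity this remains true for $|\arg\mu|<\pi/4$. Fix $\nu_0>1/2$ and let $\Omega=\{\nu:\Re\nu>0,\ \Re(\nu^2)>\nu_0^2\}$. For $\nu\in\Omega$ we obtain $|I_{|m|\nu}(z)|\leq I_{|m|\nu_0}(z)$. So all sums and integrals in \eqref{eq:kac} are dominated, up to the factor $|\nu/\nu_0|^n$, by those built from the kernel $R_{11}$ of the wedge of angle $\pi/\nu_0$, and these converge. The integrals in \eqref{eq:kac} are therefore holomorphic in $\Omega$, which contains $(\nu_0,\infty)$. This proves Proposition \ref{prop:sine}.\qed

\medskip

We end with the lemma that was used for \eqref{eq:F_limits}.

\begin{lemma}
\label{lem:infinity}
Let $\alpha<\pi/2$. There are numbers $\gamma^+$ and $\gamma^-$, independent of $j$, such that $|\gamma^\pm|\leq c|\xi|$ and
\begin{equation}
\label{eq:infinity}
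g_j^\pm(w)\sin w=\frac w\alpha+i\gamma^\pm\operatorname{sgn}(\Im w)+o(1),\quad|\Im w|\to\infty,
\end{equation}
uniformly for $\Re w$ in compact subsets of $(-\pi/2,\pi/2+\alpha)$.
\end{lemma}

\begin{proof}
Consider the complex measure $\EE_0\int_0^\infty e^{-t/2\mp i\Lambda_t}\mathbf 1_{\{X_t\in\,\cdot\,\}}\dd L_t$ on $\partial C$. By \eqref{eq:revuz} it has a density $G^\pm$ with respect to $\sigma$, and $|G^\pm|\leq R(0,\cdot)$. In particular $G^\pm\in L^2(\sigma)$. We insert $e^{\mp i\Lambda_t}=1\mp i\int_0^te^{\mp i\Lambda_s}\dd\Lambda_s$ and apply the Markov property at time $s$. This gives, for almost every $x\in\partial C$,
\begin{equation*}
G^\pm(x)=\frac{K_0(|x|)}\alpha+\rho^\pm(x),\qquad
\rho^\pm(x)=\mp i\sum_{k=1}^2\xi_k\int_{\partial_kC}G^\pm(x')R(x',x)\,\sigma(\dd x').
\end{equation*}
By \eqref{eq:R} and the Cauchy--Schwarz inequality, $|\rho^\pm|\leq c|\xi|$. As $x\to0$, the functions $R(\cdot,x)$ stay bounded in $L^2(\sigma)$ and converge to $R(\cdot,0)$ pointwise off the vertex. They thus converge weakly, and $\rho^\pm(x)$ tends to $\gamma^\pm:=\rho^\pm(0)$ along both sides.

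Let $\rho_j^\pm(r)$ be the value of $\rho^\pm$ at the point of $\partial_jC$ with modulus $r$. For $|\Re w|<\pi/2$, formula \eqref{eq:bessel} gives
\begin{equation*}
g_j^\pm(w)\sin w=\frac w\alpha+\tan w\cdot\cos w\int_0^\infty e^{-r\cos w}\rho_j^\pm(r)\,\dd r .
\end{equation*}
If $|\Re w|\leq\pi/2-\delta$ and $|\Im w|\to\infty$, then $\cos w$ tends to infinity within the sector $|\arg|\leq\pi/2-\delta$. Hence $\cos w$ times the integral tends to $\gamma^\pm$, while $\tan w-i\operatorname{sgn}(\Im w)\to0$. This proves \eqref{eq:infinity} for $|\Re w|<\pi/2$.

Finally, \eqref{eq:infinity} is equivalent to the same estimate for $(\sin w\pm i\xi_j)g_j^\pm(w)$, since either one forces $g_j^\pm(w)\to0$. The values of the main term at $w$ and at $\alpha-w$ add up to $1$. So \eqref{eq:functional} carries the estimate over to the rest of $\mathcal S$.
\end{proof}

\end{document}
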